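\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Reed's conjecture for graphs with large twin classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed \cite{reed} conjectured that every graph satisfies $\chi \leq \lceil \frac12(\omega+\Delta+1) \rceil$. We prove this, in the stronger local form proposed by King, for every graph whose twin classes all have at least $(\Delta+1)^{1-\varepsilon}$ vertices, where $\varepsilon>0$ is an absolute constant. There is no restriction on the order of the graph and no further restriction on its clique number. It follows that the $b$-fold chromatic number of an arbitrary graph is at most $\lceil \frac b2(\omega+\Delta+1)\rceil$ for every $b \geq (\Delta+1)^{1/\varepsilon}$. The fractional theorem of Molloy and Reed is the limit of this inequality as $b\to\infty$. Reed's conjecture is the case $b=1$, which we do not settle. For every $b$ we prove the bound $\frac b2(\omega+\Delta+1)+\frac12(\Delta+1-\omega)$, which after rounding down is attained by the $5$-cycle.
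\end{abstract}

Our graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. Two vertices are \emph{twins} if they have the same closed neighborhood. The \emph{$b$-fold chromatic number} $\chi_b(G)$ is the least $k$ such that each vertex can be given $b$ colors from $\{1,\ldots,k\}$, with adjacent vertices getting disjoint sets.

\begin{defn}
A \emph{weighted graph} is a graph $G$ with a positive integer $n_v$ for each vertex $v$. For $X\subseteq V(G)$ put $n(X)=\sum_{v\in X}n_v$. Let $h(v)=n(N[v])$, and let $\omega(v)$ be the largest weight of a clique containing $v$. The \emph{blow-up} $G^n$ is obtained by replacing each vertex $v$ with a clique on $n_v$ vertices, and joining two such cliques completely when the original vertices are adjacent.
\end{defn}

This language lets us pass between twins and multicolorings.

\begin{lem}\label{basic}
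The following hold.
\begin{itemize}
\item[(a)] Each copy of $v$ in $G^n$ has degree $h(v)-1$, and the largest clique containing it has $\omega(v)$ vertices.
\item[(b)] $\chi(G^n)\leq k$ if and only if there are $k$ independent sets of $G$ such that each $v$ lies in exactly $n_v$ of them. In particular, $\chi(G^n)=\chi_b(G)$ when all weights equal $b$.
\item[(c)] Every graph is the blow-up of a weighted graph whose weights are the sizes of its twin classes.
\end{itemize}
\end{lem}

\begin{proof}
For (a) and (b), note that a maximal clique of $G^n$ contains all copies of a vertex or none, and an independent set contains at most one. For (c), keep one vertex from each twin class.
\end{proof}

So King's local form \cite{king} of Reed's conjecture says that
\begin{equation}\label{goal}
\chi(G^n)\leq \max_v \left\lceil \textstyle\frac12 (h(v)+\omega(v))\right\rceil .
\end{equation}

Reed \cite{reed} proved his conjecture when $\Delta$ is large and $\omega$ is very close to $\Delta$. It is also known for claw-free graphs \cite{kingreed}, and for joins and graphs with $\Delta(G)\geq |G|-\sqrt{|G|+7}$ \cite{rabern}. For all graphs of large maximum degree, Hurley, de Joannis de Verclos and Kang \cite{hurley} obtained $\chi\leq\lceil 0.881(\Delta+1)+0.119\,\omega\rceil$. Blow-ups are a natural test for the conjecture, since Catlin's blow-ups of the $5$-cycle \cite{catlin} show that neither the coefficient $\frac12$ nor the rounding can be improved.

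The closest earlier result to ours is the theorem of Molloy and Reed \cite{molloy} that the fractional chromatic number is at most $\frac12(\omega+\Delta+1)$. Its local form is due to McDiarmid (see \cite{king}). That theorem gives a good $b$-fold coloring for some $b$ depending on the whole graph, and an optimal fractional coloring can require $b$ to be exponential in $|G|$ \cite{fisher}. We will obtain the exact bound for every $b$ above a polynomial in $\Delta$.

Two of our ingredients are old. Moving an uncolored vertex around the graph is familiar from arguments such as Mozhan's \cite{mozhan}. Trading one vertex of an independent set for two is the step behind Fajtlowicz's bound on the independence number \cite{fajtlowicz} and the proof in \cite{molloy}. We combine them by summing over all optimal partial colorings and comparing each move with its reverse. None of the cited results is needed in the proofs.

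\bigskip

Fix a weighted graph $G$ and a positive integer $k$.

\begin{defn}
A \emph{partial coloring} is a sequence $\varphi=(S_1,\ldots,S_k)$ of independent sets such that $\varphi(v)=\{c \mid v\in S_c\}$ has at most $n_v$ elements for each $v$. It is \emph{optimal} if $\sum_c |S_c|$ is as large as possible.

The \emph{blockers} of $v$ in a set $S$ are the vertices of $N[v]\cap S$. For adjacent $v$ and $u$, let $A(v,u)$ be the set of colors $c$ such that $u$ is the only blocker of $v$ in $S_c$, and put $a(v,u)=|A(v,u)|$. For $c\in A(v,u)$, we say that $v$ \emph{takes $c$ from $u$} when we replace $S_c$ by the independent set $S_c-u+v$. Finally, put
\[t(v)=\sum_c \max\{0,|N[v]\cap S_c|-2\}.\]
\end{defn}

\begin{lem}\label{count}
If $v$ has a blocker in every $S_c$, then
\[\sum_{u\in N(v)} a(v,u)\geq 2k-h(v)+n_v-2|\varphi(v)|+t(v).\]
\end{lem}

\begin{proof}
For $c\notin\varphi(v)$ let $m_c\geq1$ be the number of blockers of $v$ in $S_c$. The left side counts the $c$ with $m_c=1$, so it equals $\sum_{c\notin\varphi(v)}(2-m_c)+t(v)$. There are $k-|\varphi(v)|$ terms in this sum, and $\sum m_c\leq h(v)-n_v$.
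\end{proof}

\begin{defn}
A \emph{state} is a pair $\sigma=(\varphi,w)$, where $\varphi$ is an optimal partial coloring and $|\varphi(w)|<n_w$. We call $w$ the \emph{hole}. Let $\Omega$ be the set of states, so that $\chi(G^n)\leq k$ if and only if $\Omega=\emptyset$. For a state $\sigma$ and a color $c\in\varphi(w)$, put
\[E_\sigma=\{u\in N(w)\mid a(w,u)>0\},\qquad Q_c=\{w\}\cup\{u\in E_\sigma \mid c\in A(u,w)\}.\]
A \emph{move} from $w$ to $u\in E_\sigma$ consists of $w$ taking a color $c\in A(w,u)$ from $u$. It produces a state with hole $u$.
\end{defn}

\begin{lem}\label{clique}
In any state, the hole has a blocker in every $S_c$, and every $Q_c$ is a clique.
\end{lem}

\begin{proof}
If $w$ has no blocker in $S_c$, we can add $w$ to $S_c$, contrary to optimality. Suppose $u,u'\in Q_c$ are distinct and non-adjacent. Pick $d\in A(w,u)$ and $d'\in A(w,u')$. The colors $c,d,d'$ are distinct. Replace $S_c$ by $S_c-w+u+u'$, and let $w$ take $d$ from $u$ and $d'$ from $u'$. Now $w$ has one more color and every other vertex has as many as before, again contrary to optimality.
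\end{proof}

For a state $\sigma$ with hole $w$ and $u\in E_\sigma$, define
\[F(\sigma,u)=\frac{n_u\,(a(u,w)+1)}{n_w\,a(w,u)},\qquad g(\sigma,u)=\frac12\left(F(\sigma,u)+\frac1{F(\sigma,u)}-2\right)\geq 0.\]
Everything below comes from the next inequality. All terms on its left side are non-negative.

\begin{prop}\label{key}
We have
\begin{multline*}
\sum_{\sigma=(\varphi,w)\in\Omega}\Bigg(\sum_{u\in E_\sigma}a(w,u)g(\sigma,u)+t(w)+\sum_{c\in\varphi(w)}\frac{\omega(w)-n(Q_c)}{n_w}\Bigg)\\
\leq \sum_{(\varphi,w)\in\Omega}\left(h(w)+\omega(w)+\frac{h(w)-\omega(w)}{n_w}-2k-2\right).
\end{multline*}
\end{prop}

\begin{proof}
When $w$ takes $c$ from $u$, the color $c$ leaves $A(w,u)$ and enters $A(u,w)$, and these two sets are otherwise unchanged. So $u$ can take $c$ back, which restores the original state. This pairs up the moves, and the two moves in a pair have reciprocal values of $F$. Summing over all moves from all states, we get $\sum F=\sum 1/F$. Hence
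\begin{equation}\label{reverse}
\sum_{\sigma}\sum_{u\in E_\sigma}a(w,u)g(\sigma,u)=\sum_{\sigma}\sum_{u\in E_\sigma}a(w,u)\big(F(\sigma,u)-1\big).
\end{equation}
Now fix $\sigma$. Since $|\varphi(w)|\leq n_w-1$ and $n(E_\sigma)\leq h(w)-n_w$,
\begin{align*}
n_w\sum_{u\in E_\sigma}a(w,u)F(\sigma,u)&=n(E_\sigma)+\sum_{c\in\varphi(w)}\big(n(Q_c)-n_w\big)\\
&\leq h(w)-n_w+(n_w-1)(\omega(w)-n_w)-\sum_{c\in\varphi(w)}\big(\omega(w)-n(Q_c)\big)\\
&= n_w(\omega(w)-n_w)+h(w)-\omega(w)-\sum_{c\in\varphi(w)}\big(\omega(w)-n(Q_c)\big).
\end{align*}
Also $\sum_u a(w,u)\geq 2k-h(w)-n_w+2+t(w)$ by Lemmas \ref{count} and \ref{clique}. Substituting both bounds into \eqref{reverse} gives the result.
\end{proof}

\begin{thm}\label{additive}
Every weighted graph satisfies
\[\chi(G^n)\leq\max_v\left\lfloor \frac{h(v)+\omega(v)}2+\frac{h(v)-\omega(v)}{2n_v}\right\rfloor.\]
\end{thm}

\begin{proof}
Take $k$ to be the stated maximum. Then every summand on the right side of Proposition \ref{key} is negative, so $\Omega=\emptyset$.
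\end{proof}

\begin{cor}\label{allb}
For every graph $G$ and every $b\geq1$,
\[\chi_b(G)\leq \textstyle\frac b2(\omega(G)+\Delta(G)+1)+\frac12(\Delta(G)+1-\omega(G)).\]
\end{cor}

At $b=1$ this is the greedy bound, and as $b\to\infty$ it gives the fractional theorem. For the $5$-cycle it gives $\lceil 5b/2\rceil$, which is the true value for every $b$.

\bigskip

We now remove the error term from Theorem \ref{additive} when the weights are large. The plan is to show that if \eqref{goal} fails, then Proposition \ref{key} is nearly tight, and this confines the hole to a small set of vertices. An exact count shows that the hole can leave that set, while reversibility shows that it almost never can.

Until the proof of Theorem \ref{main} is complete, put
\[L=\max_v h(v),\qquad k=\max_v\left\lceil\textstyle\frac12(h(v)+\omega(v))\right\rceil,\]
and suppose that $\Omega\neq\emptyset$. We assume that $n_v\geq L/D$ for all $v$, where $D\geq D_0$ and $L\geq D^C$ for sufficiently large absolute constants $D_0$ and $C$. Thus $G$ has maximum degree less than $D$, and any two weights have ratio at most $D$. Put $\delta=L/D^2$. The constants implied by $O(\cdot)$ are absolute and do not depend on $D_0$ or $C$. By the choice of $k$,
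\begin{equation}\label{slack}
\text{the left side of Proposition \ref{key} is at most } D|\Omega|.
\end{equation}
Lemma \ref{count} also gives the following for any $v$ that has a blocker in every $S_c$:
\begin{equation}\label{single}
\sum_u a(v,u)\geq \omega(v)+n_v-2|\varphi(v)|.
\end{equation}
Adding $|\varphi(v)|$, we see that such a $v$ has exactly one blocker in $S_c$ for at least $\omega(v)\geq L/D$ colors $c$.

\begin{defn}
The \emph{strength} of an edge $uv$ in a partial coloring is
\[\min\left\{a(u,v)-\frac{a(v,u)}{8D},\ a(v,u)-\frac{a(u,v)}{8D}\right\}.\]
A \emph{marked state} is a triple $(\varphi,w,c)$, where $\sigma=(\varphi,w)$ is a state and $c$ is a color. It is \emph{good} if
\begin{itemize}
\item[(i)] $w$ has at most two blockers in $S_c$,
\item[(ii)] $wu$ has strength at least $2000$ whenever $u\in E_\sigma$ and $c\in A(w,u)\cup A(u,w)$, and
\item[(iii)] $n(Q_c)\geq\omega(w)-\delta$ if $w\in S_c$.
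\end{itemize}
Otherwise it is \emph{bad}.
\end{defn}

\begin{lem}\label{fewbad}
There are at most $D^{O(1)}|\Omega|$ bad marked states.
\end{lem}

\begin{proof}
A failure of (i) contributes at least $1$ to the left side of Proposition \ref{key}, and a failure of (iii) contributes at least $\delta/L=D^{-2}$. So \eqref{slack} takes care of these.

For (ii), let $u\in E_\sigma$ be such that $wu$ has strength less than $2000$. Write $\alpha=a(w,u)$, $\beta=a(u,w)$ and $F=F(\sigma,u)$. This edge accounts for $\alpha+\beta$ failures. If $\frac14\leq F\leq4$, then $\beta+1\leq4D\alpha$ and $\alpha\leq4D(\beta+1)$. The strength is then at least $\frac12\min\{\alpha,\beta-1\}$, so $\alpha+\beta=O(D)$. Otherwise
\[\alpha\, g(\sigma,u)\geq\textstyle\frac14\alpha\max\{1,F\}\geq\frac14\max\{\alpha,\beta/D\},\]
and \eqref{slack} bounds the total of $\alpha+\beta$ over all such pairs $(\sigma,u)$ by $O(D^2)|\Omega|$.
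\end{proof}

We will use two operations on a marked state $(\varphi,w,c)$. Each is allowed only along an edge of strength at least $2$, and each involves the choice of an auxiliary color $d$.
\begin{itemize}
\item In a \emph{step} along $wu$, we choose $d\in A(w,u)\smallsetminus\{c\}$ and let $w$ take $d$ from $u$. The hole moves to $u$ and $S_c$ is unchanged.
\item In an \emph{exchange} along $uu'$, where $c\in A(u',u)$ and $u$ is within distance $100$ of $w$ in $G$, we choose $d\in A(u,u')$. Then $u'$ takes $c$ from $u$, and $u$ takes $d$ from $u'$. The hole stays at $w$, and $S_c$ becomes $S_c-u+u'$.
\end{itemize}
An operation alters at most two color classes, so it changes the strength of any edge by at most $3$.

\begin{lem}\label{transfer}
Let $\mathcal B$ be a set of marked states. Let $\mathcal B^+$ be the set of marked states from which some operation leads into $\mathcal B$ for every choice of the auxiliary color. Then $|\mathcal B^+|\leq D^{O(1)}|\mathcal B|$.
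\end{lem}

\begin{proof}
Each member of $\mathcal B^+$ picks such an operation and divides one unit of charge equally among its outcomes. Fix an outcome, the type of operation and the ordered edge used. For a given outcome there are $D^{O(1)}$ choices of the last two, and the sender is then determined by $d$.

For a step, the values $\alpha=a(w,u)$ and $\beta=a(u,w)$ at the sender are determined by the outcome, where they are $\alpha-1$ and $\beta+1$. There are at most $\beta+1$ choices of $d$, and each sender gives at most $1/(\alpha-1)$. Since the strength is at least $2$, we have $\beta+1\leq8D(\alpha-1)$.

For an exchange, $\alpha=a(u,u')$ and $\beta=a(u',u)$ do not change, and $d$ ends up in $A(u',u)$. So there are at most $\beta\leq8D\alpha$ senders, each giving $1/\alpha$. Hence every member of $\mathcal B$ receives charge at most $D^{O(1)}$.
\end{proof}

\begin{defn}
Let $(\varphi,x,c)$ be a marked state. An edge is \emph{strong} if it has strength at least $1000$ in $\varphi$. Let $R_j$ be the set of vertices joined to $x$ by a path of at most $j$ strong edges. For an independent set $S$ and $u\in S$, put
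\[W(u,S)=\{u\}\cup\{u'\mid uu'\text{ is strong and $u$ is the only blocker of $u'$ in }S\}.\]
A \emph{slide} replaces $S$ by $S-u+u'$, where $u'\in W(u,S)\smallsetminus\{u\}$ and $u$ is within distance $100$ of $x$ in $G$. Let $\mathcal S_j$ be the collection of sets obtainable from $S_c$ by at most $j$ slides. The marked state is \emph{typical} if the following hold for all $S\in\mathcal S_{100}$ and $v\in R_{100}$.
\begin{itemize}
\item[(T1)] The vertex $v$ has one or two blockers in $S$.
\item[(T2)] If $u\neq v$ is the only blocker of $v$ in $S$, then $uv$ has strength at least $1400$.
\item[(T3)] If $v\in S$, then $W(v,S)$ is a clique of weight at least $\omega(v)-\delta$, and the edges from $v$ to the rest of $W(v,S)$ have strength at least $1400$.
\end{itemize}
A state $(\varphi,x)$ is \emph{typical} if $(\varphi,x,c)$ is typical for all but at most $L/(10D)$ colors $c$.
\end{defn}

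\begin{lem}\label{typical}
All but at most $D^{O(1)}|\Omega|/L$ states are typical.
\end{lem}

\begin{proof}
Suppose $(\varphi,x,c)$ is not typical, as witnessed by $S$ and $v$. Carry out the slides leading to $S$ by exchanges, and then step the hole along a path of strong edges to $v$. This takes at most $200$ operations, so strengths change by at most $600$ and every operation is allowed. However the auxiliary colors are chosen, we end at a marked state with hole $v$ in which the class of color $c$ is $S$.

This final marked state is bad. Indeed, if it were good, then (i) and Lemma \ref{clique} would give (T1), and (ii) would give (T2). If $v\in S$, then $W(v,S)\subseteq Q_c$ since strong edges still have positive strength, and $Q_c\subseteq W(v,S)$ by (ii). So (ii), (iii) and Lemma \ref{clique} would give (T3).

By Lemma \ref{fewbad} and at most $200$ applications of Lemma \ref{transfer}, at most $D^{O(1)}|\Omega|$ marked states are not typical. A state that is not typical accounts for more than $L/(10D)$ of them.
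\end{proof}

In the next three lemmas, $(\varphi,x,c)$ is a typical marked state. Call $y\in S$ \emph{mobile} in $S$ if $W(y,S)$ includes a clique that contains $y$ and has weight at least $\omega(y)-\delta$. By (T3), every vertex of $S\cap R_{100}$ is mobile in $S$ when $S\in\mathcal S_{100}$.

\begin{lem}\label{mobile}
Let $S\in\mathcal S_{99}$ and $v\in R_{99}$. If $v$ is adjacent to a vertex $y$ that is mobile in $S$, then each blocker of $v$ in $S$ is joined to $v$ by an edge of strength at least $1400$.
\end{lem}

\begin{proof}
By (T1) and (T2), we may assume that $v$ has exactly two blockers, $y$ and $z$. Let $K$ be a clique showing that $y$ is mobile. Then $v\notin K$, and $n(K)+n_v>\omega(y)$. So some $y'\in K$ is not adjacent to $v$. After sliding $y$ to $y'$, the only blocker of $v$ is $z$, and (T2) shows that $vz$ has strength at least $1400$. Hence $z\in R_{100}$ and $z$ is mobile in $S$. The same argument with $y$ and $z$ interchanged completes the proof.
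\end{proof}

Call two vertices of $S$ \emph{partners} if they are the two blockers in $S$ of some vertex of $R_{99}$. The following is the main structural step.

\begin{lem}\label{partner}
If $S\in\mathcal S_1$, then each vertex of $S\cap R_2$ has at most one partner.
\end{lem}

\begin{proof}
Suppose $p_1\in S\cap R_2$ has distinct partners $p_2$ and $p_3$. Let $U$ be the set of vertices in $R_{99}$ whose blockers in $S$ all lie in $\{p_1,p_2,p_3\}$. Lemma \ref{mobile} gives $p_2,p_3\in R_4$ and then $U\subseteq R_5$.

Let $H$ be the complement of $G[U]$. \emph{For the rest of this proof, adjacency refers to $H$.} Let $\deg(u)$ be the total weight of the neighbors of $u$. For an edge $pq$, let $W(pq)$ be the set of vertices adjacent to both $p$ and $q$, and let $Y(pq)$ be the set of vertices adjacent to neither.

A \emph{replacement} turns a triangle $pqs$ into $pqs'$, where $s'\in W(pq)$. Call a triangle \emph{reachable} if it is obtained from $p_1p_2p_3$ by at most ten replacements. No triangle below needs more than six, so we will not keep count. Put $S'=(S\smallsetminus\{p_1,p_2,p_3\})\cup\{p,q,s\}$. If $S'\in\mathcal S_{100}$, then $W(pq)=W(s,S')$ by (T2), so a replacement is a slide. Thus (T1) and (T3) give the following for every reachable triangle $pqs$.
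\begin{itemize}
\item[(1)] Every vertex of $U$ has one or two neighbors in $\{p,q,s\}$.
\item[(2)] The set $W(pq)$ is independent in $H$, and $\omega(s)-\delta\leq n(W(pq))\leq\omega(s)$. Since all weights exceed $\delta$, every vertex of $U\smallsetminus W(pq)$ has a neighbor in $W(pq)$.
\item[(3)] The neighborhood of $s$ is the disjoint union of $W(ps)$, $W(qs)$ and $Y(pq)$.
\end{itemize}

Write $\approx$ for equality up to $O(\delta)$. Call $u$ and $u'$ \emph{alike} if $\omega(u)\approx\omega(u')$ and $\deg(u)\approx\deg(u')$. By (2) and (3), we have $\omega(s)\approx n(W(pq))$ and $\deg(s)\approx\omega(p)+\omega(q)+n(Y(pq))$. So a replacement substitutes for $s$ a vertex alike to $s$.

Since $p_1$ and $p_2$ are partners, there is $y\in Y(p_1p_2)$, and $y$ is adjacent to $p_3$ by (1). By (2), $y$ has neighbors $p_2'\in W(p_1p_3)$ and $p_1'\in W(p_2p_3)$. Now $p_1,y\in W(p_2'p_3)$ and $y,p_2\in W(p_1'p_3)$, so $p_1$ and $p_2$ are alike. In the same way $p_1$ and $p_3$ are alike. Hence all vertices of reachable triangles are alike. Put $\omega=\omega(p_1)$ and $\xi=n(Y(p_1p_2))$. For every edge $pq$ of a reachable triangle we then have
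\[n(W(pq))\approx\omega,\qquad n(Y(pq))\approx\xi,\qquad \deg(p)\approx2\omega+\xi.\]
Note that $\omega$ and $\xi$ are at least $L/D=D\delta$. We will derive incompatible bounds on $\xi/\omega$.

Put $v=p_3$, let $\Lambda$ be the neighborhood of $v$, and let $M=U\smallsetminus\Lambda$. By (1), $M$ is the disjoint union of $W(p_1p_2)$, $Y(p_1v)$ and $Y(p_2v)$. So
\[n(\Lambda)\approx2\omega+\xi,\qquad n(M)\approx\omega+2\xi.\]
By (2), each vertex of $\Lambda$ lies in $W(p_1v)$ or has a neighbor there. Hence each vertex of $\Lambda$ lies in a reachable triangle with $v$, and each edge of $H[\Lambda]$ forms a reachable triangle with $v$. By (1), $H[\Lambda]$ is triangle-free, so the closed walk $p_1p_2'yp_1'p_2$ is an induced $5$-cycle $Z$. Also by (1), every $u\in M$ is adjacent to an end of every edge of $H[\Lambda]$. Therefore the vertices of $\Lambda$ not adjacent to $u$ form a clique of $G$, and their total weight $\mu(u)$ is at most $\omega+O(\delta)$.

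As $Z$ is odd, each $u\in M$ lies in $W(e)$ for some edge $e$ of $Z$. So $u$ lies in a reachable triangle and $\deg(u)\approx n(\Lambda)$. It follows that
\begin{equation}\label{mu}
\text{the neighbors of $u$ in $M$ have total weight } \mu(u)+O(\delta).
\end{equation}
If $u$ is adjacent to four consecutive vertices of $Z$, then (1), applied to the triangle formed by $u$ and the middle two, shows that $u$ is adjacent to the fifth. So $u$ lies in $W(e)$ for exactly one edge $e$ of $Z$ or for all five. Let $T$ be the set of $u\in M$ of the first kind.

A vertex $u\in M\smallsetminus T$ shares an independent set $W(e)$ with each other vertex of $M$, so it has no neighbor in $M$. By \eqref{mu}, $\mu(u)$ is then smaller than any weight, and hence $\mu(u)=0$. Each $W(e)$ contains $v$ and so lies in $M$. Summing $n(W(e))$ over the edges of $Z$ gives $5\omega\approx n(T)+5n(M\smallsetminus T)$, that is,
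\[n(T)\approx\textstyle\frac52\xi.\]

For $q\in\Lambda$, the vertices of $M$ not adjacent to $q$ form the set $Y(vq)$. Counting the non-adjacent pairs between $\Lambda$ and $M$ with weights, we get
\[n(\Lambda)(\xi-O(\delta))\leq\sum_{u\in T}n_u\mu(u)\leq n(T)(\omega+O(\delta)).\]
Thus $2\omega+\xi\leq(\frac52+O(1/D))\omega$, and so $\xi\leq(\frac12+O(1/D))\omega$.

The same count shows that some $u\in T$ has $\mu(u)>0$. By \eqref{mu}, $u$ has a neighbor $u'\in M$. Let $e$ be the edge of $Z$ with $u\in W(e)$. The vertex $u'$ is adjacent to an end of $e$, and that end forms a reachable triangle with $u$ and $u'$. A common neighbor of $u$ and $u'$ in $M$ would give a reachable triangle containing no neighbor of $v$, contrary to (1). So the neighborhoods of $u$ and $u'$ in $M$ are disjoint subsets of $T$, and \eqref{mu} gives $\mu(u)+\mu(u')\leq\frac52\xi+O(\delta)$. On the other hand, each vertex of $\Lambda\smallsetminus W(uu')$ is non-adjacent to $u$ or to $u'$, so $\mu(u)+\mu(u')\geq\omega+\xi-O(\delta)$. Hence $\xi\geq(\frac23-O(1/D))\omega$. Since $D$ is large, the two bounds on $\xi$ contradict each other.
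\end{proof}

\begin{lem}\label{closed}
If $x$ has exactly one blocker in $S_c$, then no strong edge leaves $R_3$.
\end{lem}

\begin{proof}
By (T2), there is $S\in\mathcal S_1$ with $x\in S$. Let $I$ consist of $x$ and its partner, if it has one. Lemma \ref{mobile} gives $I\subseteq R_2$. So, by Lemma \ref{partner}, no vertex of $S\smallsetminus I$ is a partner of a vertex of $I$. Let $B$ be the set of vertices of $R_{99}$ whose blockers in $S$ all lie in $I$. Then $x\in B$, and $B\subseteq R_3$ by Lemma \ref{mobile}. It suffices to show that no strong edge leaves $B$.

Let $y\in B$. At most two slides, starting from the vertices of $I$, turn $S$ into a set $S'$ with $y\in S'$ and $S\smallsetminus I\subseteq S'$. Indeed, if $y$ has two blockers, we first slide one of them to a non-neighbor of $y$, as in Lemma \ref{mobile}. Once $y$ has only one blocker, (T2) lets us slide that blocker to $y$.

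Suppose $yv$ is strong and $v\notin B$. Then $v$ has a blocker $s\in S\smallsetminus I$. By (T1), the blockers of $v$ in $S'$ are exactly $y$ and $s$. Since $s$ has no partner in $I$, it follows that $s$ is the only blocker of $v$ in $S$. So $s\in R_5$ and $v\in W(s,S)$ by (T2). For the same reason, every vertex of $W(s,S')$ has $s$ as its only blocker in $S$. Hence $W(s,S')\subseteq W(s,S)\smallsetminus\{v\}$, and
\[n(W(s,S'))\leq\omega(s)-n_v<\omega(s)-\delta,\]
contrary to (T3).
\end{proof}

Next comes the exact count, in which the missing color at the hole makes the difference.

\begin{prop}\label{exit}
Let $(\varphi,x)$ be a typical state and put $B=R_3$. Then no strong edge leaves $B$, and every vertex of $B$ has a blocker in every color class. Moreover, there are adjacent vertices $y\in B$ and $z\notin B$ with $a(y,z)>0$.
\end{prop}

\begin{proof}
By the remark after \eqref{single}, $x$ has exactly one blocker in at least $L/D$ color classes. One of these colors gives a typical marked state, so Lemma \ref{closed} gives the first claim.

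Any two vertices $u,u'\in B$ are joined by a path of at most six strong edges. To \emph{pull} from $u'$ to $u$, let each vertex of this path, starting with $u$, take a color from the next one. This gives $u$ one more color and $u'$ one fewer, and does nothing if $u=u'$. Each strong edge offers at least $1000$ colors. So we can perform two pulls using distinct colors throughout, while avoiding a prescribed color.

If $y\in B$ had no blocker in $S_c$, we could add $y$ to $S_c$ and pull from $y$ to $x$ avoiding $c$, contrary to optimality. This proves the second claim.

For $u\in B$ and $c\in\varphi(u)$, let $P(u,c)$ consist of $u$ and all $y\in B$ with $c\in A(y,u)$. This set is a clique. For if $y,y'\in P(u,c)$ were distinct and non-adjacent, we could replace $S_c$ by $S_c-u+y+y'$, pull from $y$ to $x$, and pull from $y'$ to $u$, avoiding $c$. The only net change would be one more color at $x$.

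If the last claim fails, then
\[\sum_{y\in B}n_y\sum_{u\in N(y)}a(y,u)=\sum_{u\in B}\sum_{c\in\varphi(u)}\big(n(P(u,c))-n_u\big)\leq\sum_{u\in B}n_u(\omega(u)-n_u).\]
But \eqref{single} gives $\sum_u a(y,u)\geq\omega(y)-n_y$ for every $y\in B$, with strict inequality for $y=x$. This is a contradiction.
\end{proof}

\begin{thm}\label{main}
There is an absolute constant $\varepsilon>0$ such that the following holds. If $G$ is a weighted graph with $n_v\geq(\max_u h(u))^{1-\varepsilon}$ for every $v$, then
\[\chi(G^n)\leq\max_v\left\lceil\textstyle\frac12(h(v)+\omega(v))\right\rceil.\]
\end{thm}

\begin{proof}
If $L^\varepsilon<2$, then every weight exceeds $L/2$. So $G$ has no edges and the result is clear. Otherwise put $D=\max\{D_0,L^\varepsilon\}$. Then $n_v\geq L/D$ and $D\leq L^{\varepsilon\log_2D_0}$, so $L\geq D^C$ when $\varepsilon$ is small enough. Suppose that $\Omega\neq\emptyset$, so that all our standing assumptions hold.

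Let $\sigma=(\varphi,x)$ be a typical state. Take $B$, $y$ and $z$ from Proposition \ref{exit}, and fix $e\in A(y,z)$. Move the hole from $x$ to $y$ along a path of at most three strong edges, using any colors other than $e$. We still have $e\in A(y,z)$, so we can now make a move from $y$ to $z$. Let $\sigma'=(\varphi',z)$ be any state obtained in this way. It differs from $\sigma$ in at most four color classes, and strengths differ by at most $12$.

We claim that $\sigma'$ is not typical. Suppose it is. In $\varphi$, the vertex $y$ has exactly one blocker in at least $L/D$ color classes. Choose such a color $c$ whose class is the same in $\varphi$ and $\varphi'$, and for which both $(\varphi,x,c)$ and $(\varphi',z,c)$ are typical. This is possible since $L/D>2L/(10D)+4$. Let $S$ be obtained from $S_c$ by sliding the blocker of $y$ to $y$, or let $S=S_c$ if $y\in S_c$.

By (T2) and (T3) for $(\varphi,x,c)$, the edge used in this slide has strength at least $1400$ in $\varphi$, as do the edges from $y$ to the rest of $W(y,S)$. All these edges are therefore strong in $\varphi'$. So, with respect to $(\varphi',z,c)$, we have $S\in\mathcal S_1$ and $y$ is mobile in $S$. Applying Lemma \ref{mobile} to that marked state with $v=z$, we find that $yz$ has strength at least $1400$ in $\varphi'$. Hence $yz$ is strong in $\varphi$. But no strong edge leaves $B$. This proves the claim.

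It remains to count. Let $\mathcal A_0$ be the set of states that are not typical, so that $|\mathcal A_0|\leq D^{O(1)}|\Omega|/L$ by Lemma \ref{typical}. Let $\mathcal A_1$ be the set of states $\tau$, with hole $w$ say, for which there is $u\in E_\tau$ such that every move from $w$ to $u$ leads into $\mathcal A_0$. Write $\alpha=a(w,u)$ and $\beta=a(u,w)$.

First consider the members of $\mathcal A_1$ with $\beta+1\leq\sqrt L\,\alpha$. Let each divide one unit of charge among its $\alpha$ moves to $u$. As in Lemma \ref{transfer}, a state receives at most $(\beta+1)/\alpha\leq\sqrt L$ along each edge at its hole. So there are at most $D\sqrt L\,|\mathcal A_0|$ such members. Each remaining member has $F(\tau,u)>\sqrt L/D\geq4$, and hence $g(\tau,u)\geq\sqrt L/(4D)$. By \eqref{slack}, there are at most $4D^2|\Omega|/\sqrt L$ of these. Thus
\[|\mathcal A_1|\leq D^{O(1)}|\Omega|/\sqrt L.\]

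For $j=1,2,3$, let $\mathcal A_{j+1}$ be the set of states having an edge of strength at least $2$ at the hole, along which all but at most one of the moves lead into $\mathcal A_j$. The charging argument used for steps in Lemma \ref{transfer} gives $|\mathcal A_{j+1}|\leq8D^2|\mathcal A_j|$. By the claim, every typical state lies in $\mathcal A_1\cup\cdots\cup\mathcal A_4$. Therefore
\[|\Omega|\leq\sum_{j=0}^4|\mathcal A_j|\leq D^{O(1)}|\Omega|/\sqrt L<|\Omega|,\]
since $L\geq D^C$ and $C$ is large. So $\Omega=\emptyset$, and $\chi(G^n)\leq k$.
\end{proof}

Lemma \ref{basic} turns this into statements about ordinary graphs.

\begin{cor}
Let $G$ be a graph in which every twin class has at least $(\Delta(G)+1)^{1-\varepsilon}$ vertices. Then $G$ satisfies King's local conjecture, and in particular
\[\chi(G)\leq\left\lceil\textstyle\frac12(\omega(G)+\Delta(G)+1)\right\rceil.\]
\end{cor}

\begin{cor}
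For every graph $G$ and every integer $b\geq(\Delta(G)+1)^{1/\varepsilon}$,
\[\chi_b(G)\leq\left\lceil\textstyle\frac b2(\omega(G)+\Delta(G)+1)\right\rceil.\]
\end{cor}

\begin{proof}
Give every vertex weight $b$. Then $L=b(\Delta(G)+1)\leq b^{1+\varepsilon}$, so $L^{1-\varepsilon}\leq b$ and Theorem \ref{main} applies.
\end{proof}

Both corollaries are sharp, by the $5$-cycle and its blow-ups. We have made no attempt to optimize $\varepsilon$.

The argument does not reach Reed's conjecture for arbitrary graphs. It works because the hole already holds many colors, so that the ways for a neighbor to take a color from the hole can be bounded by cliques. When $n_w=1$ the hole holds no colors, and Proposition \ref{key} gives only the greedy bound.

\end{document}
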